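# A Short Proof of Soundness and Completeness for Almost-Sure Reachability Certificates

Claude

*Autonomous unpublished manuscript*

## Abstract

Almost-sure reachability of a Markov process can be certified by a supermartingale together with a variant. Labbadi, Majumdar, Sathiyanarayana and Soudjani showed that this proof rule is sound and complete on general state spaces, and used it to reason about discrete-event simulations. Their proof relies on martingale convergence, irreducibility, petite sets and Egorov's theorem. We prove the same theorem by elementary one-step calculations. Soundness follows from a maximum principle. For completeness, we sum the complements of discounted hitting probabilities over a sequence of discount rates. The resulting function is both the supermartingale and the variant, and all its auxiliary bounds are explicit. The rules for discrete-event systems follow as corollaries.

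## 1 Introduction

Many questions about stochastic systems ask whether a target is reached with probability one: whether a queue drains, a program halts, or a protocol stabilizes. A proof rule reduces such a question to inequalities about a single transition. The rule is *sound* if these inequalities imply the property, and *complete* if they can be met whenever the property holds.

Labbadi et al. [1] give a sound and complete rule for Markov processes on general state spaces, with no continuity assumption on the transitions. This generality is needed for discrete-event simulation, where programs sample real numbers and then branch on them.

Their completeness proof passes through recurrence theory. It restarts the process at the target, shows that the restarted process is irreducible and recurrent, and covers the state space by petite sets. It then uses uniform convergence results based on Egorov's theorem to make a series of exit probabilities converge almost everywhere, and finally removes the exceptional states. Their soundness proof combines martingale convergence, a decomposition by last visits, the strong Markov property and a zero-one law.

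We show that none of these tools is needed. If $\sigma$ is the hitting time of the target, then the function

$$
L(x)=\sum_{k\ge1}\Bigl(1-\mathbb E_x\bigl[(1+a_k)^{-\sigma}\bigr]\Bigr)
$$

is a certificate as soon as the rates $a_k>0$ decrease fast enough for the series to converge at the initial state. Its expected decrease can be computed exactly, and is bounded away from zero on each sublevel set outside the target.

Our contributions are the following.

1. **Soundness from a maximum principle.** One induction, applied twice, shows that the probability of missing the target cannot have a positive supremum.
2. **Completeness from one formula.** The function $L$ supplies the invariant, the supermartingale and the variant. In particular, the single-function rule of McIver et al. [9] is complete for Markov processes on arbitrary measurable spaces.
3. **Discrete-event systems.** We recover the per-procedure rules of [1] by observing a system only when it enters a procedure.

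The proof of the main theorem is contained in Section 3.

## 2 Markov Processes and Almost-Sure Reachability

### 2.1 Markov Processes

A *Markov process* $(X,P)$ consists of a measurable space $X$ and a stochastic kernel $P$ on it. We assume no topology on $X$. We write $\mathbb P_x$ and $\mathbb E_x$ for probability and expectation when the process starts at $x$, and

$$Pf(x)=\int f(y)\,P(x,dy).$$

Fix an initial state $x_0$ and a measurable target $\mathsf{Goal}\subseteq X$. Let $\sigma\in\{0,1,\dots,\infty\}$ be the first time at which the process is in $\mathsf{Goal}$.

We use one standard fact, the Markov property at time one [11, Section 3.4]. For every bounded function $\varphi$ on $\{0,1,\dots,\infty\}$, the map $x\mapsto\mathbb E_x[\varphi(\sigma)]$ is measurable, and

$$
\mathbb E_x[\varphi(\sigma)]=\int \mathbb E_y[\varphi(\sigma+1)]\,P(x,dy)\qquad\text{for }x\notin\mathsf{Goal}. \tag{1}
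$$

### 2.2 The Proof Rule

An *invariant* is a measurable set $\mathsf{Inv}$ that contains $x_0$ and $\mathsf{Goal}$ and satisfies $P(x,\mathsf{Inv})=1$ for all $x\in\mathsf{Inv}\setminus\mathsf{Goal}$. At such $x$, the value $Pf(x)$ depends only on the restriction of $f$ to $\mathsf{Inv}$. The following rule is that of [1, Section 4.2].

> **Proof Rule 1: Almost-Sure Reachability for Markov Processes.** A *certificate* consists of
>
> - an invariant $\mathsf{Inv}$,
> - a measurable *exempt set* $T$ with $\mathsf{Goal}\subseteq T\subseteq\mathsf{Inv}$,
> - measurable functions $V,U:X\to[0,\infty)$, and
> - functions $H,d,\varepsilon:[0,\infty)\to(0,\infty)$,
>
> that meet two criteria.
>
> **V1 (Drift).** $V$ vanishes exactly on $T$, and $PV\le V$ on $\mathsf{Inv}\setminus T$.
>
> **V2 (Variant).** $U$ vanishes exactly on $\mathsf{Goal}$. For all $r\ge0$ and $x\in\mathsf{Inv}$:
>
> (a) if $V(x)\le r$, then $U(x)\le H(r)$;
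>
> (b) if $x\notin\mathsf{Goal}$ and $U(x)\le r$, then
> $$P\bigl(x,\{y\in\mathsf{Inv}: U(y)\le U(x)-d(r)\}\bigr)\ge\varepsilon(r).$$

**Theorem 1.** *Rule 1 is sound and complete: a certificate exists if and only if $\mathbb P_{x_0}(\sigma<\infty)=1$. In that case, one can take $T=\mathsf{Goal}$, $U=V$, $H(r)=r+1$, and $d,\varepsilon$ non-increasing.*

The first sentence is the main theorem of [1]. The second comes from our construction at no extra cost.

## 3 Soundness and Completeness Proofs

### 3.1 Soundness

Fix a certificate. In this subsection, all functions and level sets are restricted to $\mathsf{Inv}$.

The variant prevents a subharmonic function from approaching its supremum while $V$ stays bounded. Subtracting a small multiple of $V$ forces it to do just that, which gives a contradiction.

**Lemma 2 (Maximum Principle).** *Let $w:\mathsf{Inv}\to\mathbb R$ be measurable, with $M:=\sup w<\infty$, and let $c<M$. Suppose that*

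$$
w(x)>c\quad\Longrightarrow\quad x\notin\mathsf{Goal}\ \text{ and }\ Pw(x)\ge w(x).
$$

*Then for each $r\ge0$ there is $\eta>0$ such that $w\le M-\eta$ on $\{V\le r\}$.*

*Proof.* Put $R=H(r)$, $d=d(R)$ and $\varepsilon=\min\{1,\varepsilon(R)\}$. We show by induction on $n\ge0$ that

$$
M-w(x)\ge(M-c)\,\varepsilon^n\qquad\text{whenever }U(x)\le\min\{R,nd\}. \tag{2}
$$

The inequality is immediate if $w(x)\le c$. This settles $n=0$, since $U(x)=0$ means $x\in\mathsf{Goal}$.

Now let $n\ge1$, $U(x)\le\min\{R,nd\}$ and $w(x)>c$. By V2(b), with probability at least $\varepsilon$ the next state satisfies $U\le\min\{R,(n-1)d\}$. Since $M-w\ge0$, the induction hypothesis gives

$$
M-w(x)\ \ge\ P(M-w)(x)\ \ge\ \varepsilon\cdot(M-c)\,\varepsilon^{n-1}.
$$

This proves (2). By V2(a), $U\le R$ on $\{V\le r\}$, so the lemma follows by taking $n=\lceil R/d\rceil$. ∎

*Proof of soundness.* Let $h(x)=\mathbb P_x(\sigma=\infty)$. Then $h=0$ on $\mathsf{Goal}$, and $Ph=h$ on $\mathsf{Inv}\setminus\mathsf{Goal}$ by (1). Suppose that $\sup h>0$.

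Apply Lemma 2 to $h$, with $c=0$ and $r=0$. Since $T=\{V\le0\}$, we obtain a constant $b$ with $0\le b<\sup h$ such that $h\le b$ on $T$.

Choose a state at which $h>b$, and then $r>0$ so large that

$$w:=h-V/r$$

also exceeds $b$ at that state. Thus $0\le b<M:=\sup w\le1$. If $w(x)>b$, then $h(x)>b$, so $x\notin T$, and V1 gives $Pw(x)\ge w(x)$. Lemma 2, with $c=b$, therefore gives $w\le M-\eta$ on $\{V\le r\}$ for some $\eta>0$. On $\{V>r\}$ we have $w<0$, because $h\le1$. Hence

$$M\le\max\{M-\eta,\,0\}<M,$$

a contradiction. So $h=0$ on $\mathsf{Inv}$, and in particular at $x_0$. ∎

### 3.2 Completeness

*Proof of completeness.* Assume that $\mathbb P_{x_0}(\sigma<\infty)=1$. For $a>0$, define

$$g_a(x)=\mathbb E_x\bigl[(1+a)^{-\sigma}\bigr]\in[0,1],$$

where $(1+a)^{-\infty}=0$. This function equals $1$ exactly on $\mathsf{Goal}$. Outside $\mathsf{Goal}$, equation (1) gives $Pg_a=(1+a)g_a$, that is,

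$$
P(1-g_a)+a\,g_a=1-g_a. \tag{3}
$$

*The function.* By bounded convergence, $g_a(x_0)\to1$ as $a\downarrow0$. Choose $a_1\ge a_2\ge\dots>0$ with $1-g_{a_k}(x_0)\le2^{-k}$, and set

$$
L=\sum_{k\ge1}(1-g_{a_k}):X\to[0,\infty].
$$

Then $L$ is measurable, vanishes exactly on $\mathsf{Goal}$, and satisfies $L(x_0)\le1$. Summing (3), whose terms are non-negative, gives

$$
PL+\sum_{k\ge1}a_k\,g_{a_k}=L\qquad\text{outside }\mathsf{Goal}. \tag{4}
$$

*The drift.* Let $x\notin\mathsf{Goal}$ and $L(x)\le r<\infty$, and put $m=\lceil r\rceil+1$. The first $m$ terms of $L(x)$ sum to at most $r$, so $\sum_{k\le m}g_{a_k}(x)\ge m-r\ge1$. As the $a_k$ are non-increasing, (4) yields

$$
PL(x)\le L(x)-a_{\lceil r\rceil+1}. \tag{5}
$$

*The certificate.* Take $\mathsf{Inv}=\{L<\infty\}$ and $T=\mathsf{Goal}$. Let $V=U=L$ on $\mathsf{Inv}$ and $V=U=1$ elsewhere, and put

$$
H(r)=r+1,\qquad d(r)=\tfrac12\,a_{\lceil r\rceil+1},\qquad \varepsilon(r)=\frac{d(r)}{r+1}.
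$$

For $x\in\mathsf{Inv}\setminus\mathsf{Goal}$, inequality (5) shows that $PL(x)<\infty$, and hence $P(x,\mathsf{Inv})=1$. So $\mathsf{Inv}$ is an invariant. Both $V$ and $U$ vanish exactly on $\mathsf{Goal}$. Criterion V1 follows from (5), and V2(a) holds because $U=V$.

For V2(b), let $0<L(x)\le r$ and $D=\{y: L(y)\le L(x)-d(r)\}\subseteq\mathsf{Inv}$. The decrease $L(x)-L(y)$ is at most $r$ for $y\in D$, and at most $d(r)$ otherwise. By (5),

$$
2d(r)\ \le\ \int\bigl(L(x)-L(y)\bigr)\,P(x,dy)\ \le\ r\,P(x,D)+d(r).
$$

Thus $P(x,D)\ge d(r)/r\ge\varepsilon(r)$. This completes the proof of Theorem 1. ∎

**Example 3.** Consider the symmetric random walk on $\mathbb N$, with $x_0=1$ and $\mathsf{Goal}=\{0\}$. Here $g_a(x)=\rho^x$, where $\rho\in(0,1)$ solves $\rho+\rho^{-1}=2(1+a)$. A single term $1-\rho^x$ is bounded and its expected decrease $a\rho^x$ tends to zero, so it cannot serve as the variant. Choosing $\rho_k=1-2^{-k}$ gives

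$$L(x)=\sum_{k\ge1}\bigl(1-(1-2^{-k})^x\bigr),$$

which grows like $\log_2x$. Where the early terms have almost stopped decreasing, each contributes almost $1$ to $L$. This is why the expected decrease stays bounded below on each sublevel set.

## 4 Almost-Sure Reachability and Expected Reach Time for DES

Labbadi et al. also give rules for their simulation language $\mathsf{DES}$, with one witness for each procedure. We now derive these rules.

### 4.1 The Process of Procedure Entries

We need only the following features of the semantics in [1, Section 3].

- There is a measurable space $\mathcal S$ of *full states*. A full state $s$ records the event queue, the variables and a clock $s.t\ge0$.
- There is a finite set $\mathsf{Procs}$ of procedures. The body of procedure $p$ executes atomically, according to a kernel $\mu_p$ on $\mathcal S$.
- A measurable *dequeue map* $s\mapsto(p_\triangledown(s),s_\triangledown)$ selects the next procedure and the full state in which it starts.

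A run starts at $(p_0,s_0)$ and alternates bodies and dequeues. The target is a measurable set $\mathsf{Goal}\subseteq\mathcal S$. For a family of functions $(f_p)$, write $f_\triangledown(s)=f_{p_\triangledown(s)}(s_\triangledown)$.

The dequeue witnesses of [1] are undefined on an empty queue, so we fix a convention. We add to $\mathsf{Procs}$ an idle procedure whose body does nothing. If the queue is empty, or if $s\in\mathsf{Goal}$, the dequeue map selects this procedure and leaves $s$ unchanged. For the usual target, in which a flag has been set, the second case has no effect on Rule 2 below, since $V_\triangledown$ and $U_\triangledown$ vanish there anyway. In Rule 3, it stops the clock at the target.

The *entry process* has state space $\mathsf{Procs}\times\mathcal S$, initial state $(p_0,s_0)$ and target $\mathsf{Procs}\times\mathsf{Goal}$. One step executes a body and then dequeues. For $f(p,s)=f_p(s)$, its kernel is therefore given by

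$$
Pf(p,s)=\int f_\triangledown(s')\,\mu_p(s,ds'). \tag{6}
$$

A run first meets $\mathsf{Goal}$ either on entering a procedure or on finishing one. In the latter case, the dequeue passes the state on unchanged. So the run reaches $\mathsf{Goal}$ exactly when the entry process reaches its target, and at the same clock value.

Below, invariants are those of the entry process. As in Rule 1, they need to be closed only outside the target. An invariant over all configurations is recovered by adding the goal configurations and those that dequeue into it.

### 4.2 Almost-Sure Reachability

> **Proof Rule 2: Almost-Sure Reachability for DES.** Find an invariant $\mathsf{Inv}$, a measurable set $T\supseteq\mathsf{Goal}$ of full states occurring in $\mathsf{Inv}$, measurable functions $V_p,U_p:\mathcal S\to[0,\infty)$, and $H,d,\varepsilon$ as in Rule 1, such that:
>
> **A.** Each $V_p$ vanishes exactly on $T$, and each $U_p$ vanishes exactly on $\mathsf{Goal}$.
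>
> **B.** If $(p,s)\in\mathsf{Inv}$ and $s\notin T$, then $\int V_\triangledown(s')\,\mu_p(s,ds')\le V_p(s)$.
>
> **C.** For all $(p,s)\in\mathsf{Inv}$ and $r\ge0$:
>
> (a) for every procedure $q$, if $V_q(s)\le r$, then $U_q(s)\le H(r)$;
>
> (b) if $s\notin\mathsf{Goal}$ and $U_p(s)\le r$, then $\mu_p\bigl(s,\{U_\triangledown\le U_p(s)-d(r)\}\bigr)\ge\varepsilon(r)$.

**Corollary 4.** *Rule 2 is sound and complete.*

*Proof.* Given witnesses for Rule 2, put $V(p,s)=V_p(s)$ and $U(p,s)=U_p(s)$ on $\mathsf{Inv}$, and $V=U=1$ elsewhere. Take the exempt set $\{(p,s)\in\mathsf{Inv}:s\in T\}$. By (6), conditions A–C give V1 and V2 for the entry process, so Theorem 1 proves soundness.

Conversely, suppose that $\mathsf{Goal}$ is reached almost surely. Theorem 1 gives a certificate for the entry process with $U=V$ and exempt set $\mathsf{Procs}\times\mathsf{Goal}$. Take $V_p=U_p=V(p,\cdot)$ and $T=\mathsf{Goal}$. Conditions A, B and C(b) follow from V1, V2 and (6). Condition C(a) holds because $H(r)=r+1$. ∎

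### 4.3 Expected Reach Time

The last rule is proved by the usual least fixed point argument, as in [1]. We include it to keep the account self-contained.

> **Proof Rule 3: Expected Reach Time for DES.** Show that $\mathsf{Goal}$ is reached almost surely. Find an invariant $\mathsf{Inv}$ and measurable functions $W_p:\mathcal S\to[0,\infty]$ such that:
>
> **A.** $W_p(s)\ge s.t$ for all $p$ and all $s\in\mathsf{Goal}$.
>
> **B.** If $(p,s)\in\mathsf{Inv}$ and $s\notin\mathsf{Goal}$, then $\int W_\triangledown(s')\,\mu_p(s,ds')\le W_p(s)$.
>
> Conclude that the expected clock value on first reaching $\mathsf{Goal}$ is at most $W_{p_0}(s_0)$.

**Proposition 5.** *Rule 3 is sound. It is also complete: if $\mathsf{Goal}$ is reached almost surely, some choice of witnesses gives the exact expected reach time.*

*Proof.* In the entry process, let $t_\sigma$ be the clock value at step $\sigma$, and put $e_n(x)=\mathbb E_x[t_\sigma;\ \sigma\le n]$. On the target, $e_n$ equals the clock. Outside it, $e_0=0$, and $e_{n+1}=Pe_n$ by the Markov property. Induction gives $e_n(p,s)\le W_p(s)$ on $\mathsf{Inv}$.

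By monotone convergence and almost-sure reachability, the limit $e=\lim_n e_n$ equals the expected reach time at $(p_0,s_0)$. This proves soundness. The functions $W_p=e(p,\cdot)$ satisfy A and B with equality on the whole space, which proves completeness. ∎

## 5 Related Work

**Complete rules for reachability.** Rules 1–3 and their soundness and completeness are due to Labbadi et al. [1]. Their proof is the only earlier one that we know for Theorem 1 on general state spaces. It builds on Meyn and Tweedie [11] and Xu [13], and the theorem has since been applied to stochastic differential equations [3]. For countable state spaces, Majumdar and Sathiyanarayana [6] proved completeness of a two-function rule and of the single-function rule of McIver et al. [9]. A recent proof for countable chains appears in [4, Appendix G].

These completeness proofs descend from Mertens, Samuel-Cahn and Zamir [10], who sum probabilities of leaving larger and larger sets. We keep their idea of summing bounded supermartingales made geometrically small. As in [1], we also take the set where the sum is finite as the invariant. Our summands, however, are defined from the hitting time alone and decrease strictly. This removes both the exhaustion of the state space and the separate construction of a variant.

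**Discounting and strict supermartingales.** Abate et al. [2] use a discounted value function as a supermartingale. For an absorbing target, theirs is a multiple of our summand $1-g_a$, and they compute the corresponding one-step change. They obtain a uniform decrease by assuming a bound on expected hitting times. Summing over discount rates lets us dispense with any moment assumption.

A decrease that depends on the level, as in (5), is the condition in the "$\nabla$ rule" of McIver and Morgan [8] and in the antitone ranking functions of Kenyon-Roberts and Ong [5]. The passage from (5) to V2(b) is the Markov-inequality argument of [8]. In control theory, Subbaraman and Teel [12] prove a converse Lyapunov theorem for recurrence under regularity assumptions on the dynamics.

**Soundness arguments.** The induction in Lemma 2 adapts the descent argument for probabilistic variants [7], which [1] applies to hitting probabilities. Subtracting a small multiple of a supersolution is the classical Phragmén–Lindelöf device for maximum principles on unbounded domains. Stating the descent bound for a general function $w$ lets the same lemma handle both the exempt set and escape to infinity.

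## 6 Conclusion

The soundness and completeness of drift and variant certificates rest on the first-step equation for the hitting time. Applied to the probability of missing the target, it gives soundness through a maximum principle. Applied to discounted hitting probabilities, it gives an explicit certificate made of one function. As in [1], completeness here means that measurable witnesses exist. We do not address whether they can be expressed in a given assertion language.
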